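\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\vs}{\varsigma}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\Mset}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Factorizations Into the Transpositions of a Cograph]
{Factorizations of Permutations Into the Transpositions of a Cograph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the transitive factorizations, of any length and with product of any given cycle type, into
transpositions that are edges of a cograph. Averaged over a conjugacy class, their generating series is the
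series for a star multiplied by an explicit graded permutation character. This extends formulas of Irving and
Rattan and of Goulden and Jackson, and it proves a conjecture of Li and Liu. We also show that a divisibility
property behind the formula characterizes cographs, and that the all-genus symmetry of star factorizations is
shared only by complete graphs and the $4$-cycle.
\end{abstract}

\maketitle

\section{Introduction}

The edges of a connected graph $G$ on $[n]=\{1,\ldots,n\}$, read as transpositions, generate the symmetric group
$\Sym{n}$. Each such graph therefore poses the problem of counting the expressions for a permutation in its
edges. For complete graphs this problem goes back to Hurwitz~\cite{hurwitz} and D\'enes~\cite{denes}, and for
stars to Pak~\cite{pak}.

A \emph{$G$-factorization} of $\pi\in\Sym{n}$ of \emph{length} $r$ is a list $(\tau_1,\ldots,\tau_r)$ of edges of
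$G$ with $\tau_1\cdots\tau_r=\pi$.\footnote{Permutations are composed from right to left.} It is
\emph{transitive} if its factors form a connected graph on $[n]$. Let $\pi$ have cycles of lengths
$\ell_1,\ldots,\ell_m$. A transitive factorization of $\pi$ has length $n+m-2+2g$ for some integer $g\geq0$,
called its \emph{genus}~\cite[Proposition 2.1]{gj-transitive}, and it is \emph{minimal transitive} if $g=0$. We
write $N_G(\pi)$ for the number of minimal transitive $G$-factorizations of $\pi$. We write $F_G(\pi)$ for the
generating series of all the transitive ones, a factorization of length $r$ having weight $t^r/r!$.

Irving and Rattan~\cite{ir} proved that when $G$ is a star,
\begin{equation}
\label{eq:ir}
    N_G(\pi)=\frac{(n+m-2)!}{n!}\,\ell_1\cdots\ell_m .
\end{equation}
Goulden and Jackson~\cite{gj-jucys} extended this to every genus. With $\vs_k=e^{kt/2}-e^{-kt/2}$, $\vs=\vs_1$
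and $\vs_\pi=\vs_{\ell_1}\cdots\vs_{\ell_m}$, their formula for a star reads
\begin{equation}
\label{eq:gj}
    F_G(\pi)=\frac{\vs^{\,n-2}\,\vs_\pi}{n!}.
\end{equation}
The fact that these expressions depend only on the cycle type of $\pi$ was explained algebraically by
F\'eray~\cite{feray} and bijectively by Campion Loth and Rattan~\cite{clr}.

A \emph{cograph} is a graph that can be built from single vertices by disjoint unions $G_1\sqcup G_2$ and joins
$G_1\vee G_2$, where the join adds all edges between $G_1$ and $G_2$. Equivalently, it is a graph with no
induced path on four vertices~\cite{cls}. Stars, complete graphs and all complete multipartite graphs are
cographs. Recently, Li and Liu~\cite{liliu} conjectured that $N_G(\id)$ is divisible by the star count
$(2n-2)!/n!$ for every cograph $G$. They proved this, by means of a formula for $N_G(\id)$, for the
quasi-threshold graphs, which are the cographs that can be built using only joins with a single vertex. Here we
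give a formula for all cographs, all cycle types and all genera.

Our formula is a sum over \emph{admissible sets of arcs}, defined as follows. Fix a construction of the cograph
$G$, and label the vertices so that at each step those of $G_1$ are smaller than those of $G_2$. Each edge
$\{a,b\}$ gives two arcs, $a\to b$ and $b\to a$, and we arrange all the arcs in a list $\Arc(G)$ by the
following rules.
\begin{itemize}
\item $\Arc(G_1\sqcup G_2)$ is $\Arc(G_1)$ followed by $\Arc(G_2)$.
\item $\Arc(G_1\vee G_2)$ begins with $\Arc(G_1\sqcup G_2)$. Next come the arcs $j\to i$ with $j$ in $G_2$ and
$i$ in $G_1$, sorted by increasing $j$ and then by decreasing $i$. Last come the reversals of these arcs, in the
opposite order.
\end{itemize}

Let $D$ be a set of arcs. To make a \emph{pass} from a vertex $a$, place a token on $a$ and read through
$\Arc(G)$. Whenever the current arc lies in $D$ and the token is on one of its ends, move the token to the other
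end. The token finishes at a vertex $\sigma_D(a)$, and the permutation $\sigma_D$ is the product of the
transpositions underlying $D$, the earliest acting first. The \emph{tour} of $D$ consists of the passes from
$1,\sigma_D(1),\sigma_D^2(1),\ldots$ until this cycle is exhausted. It continues in the same way from the least
vertex not yet used as a starting point, until $n$ passes have been made. Each arc of $D$ is crossed exactly
twice during the tour, once in each direction. We call $D$ \emph{admissible} if each of its arcs is crossed
forwards before it is crossed backwards.

Let $\Dset(G)$ be the collection of admissible sets that form a connected graph on $[n]$. Each $D\in\Dset(G)$
gives a transitive factorization of $\sigma_D$, whose genus we denote by $g(D)$. Let $\eta_D(\pi)$ be the number
of ways to assign each cycle of $\pi$ to a cycle of $\sigma_D$ so that every cycle of $\sigma_D$ receives cycles
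of total length equal to its own. Thus $\eta_D$ is the permutation character of $\Sym{n}$ on the cosets of a Young
subgroup. Finally, let a bar denote the mean over the conjugates of $\pi$. Such means do not depend on how $G$ is
labelled.

We can now state the main theorem.

\begin{thm}
\label{thm:main}
Let $G$ be a connected cograph on $[n]$, and let $\pi\in\Sym{n}$ have cycles of lengths $\ell_1,\ldots,\ell_m$.
Then
$$
    \overline{F}_G(\pi)=\frac{\vs^{\,n-2}\,\vs_\pi}{n!}\sum_{D\in\Dset(G)}\eta_D(\pi)\,\vs^{\,2g(D)} .
$$
In particular,
$$
    \overline{N}_G(\pi)=\frac{(n+m-2)!}{n!}\,\ell_1\cdots\ell_m
    \sum_{\substack{D\in\Dset(G)\\ g(D)=0}}\eta_D(\pi).
$$
\end{thm}

For the star with centre $1$, the list of arcs is $2\to1,\ldots,n\to1,1\to n,\ldots,1\to2$. An admissible set
contains no arc $j\to1$, since the first pass would cross the earliest such arc backwards. So the only member of
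$\Dset(G)$ is the set of all arcs $1\to j$, for which $g(D)=0$ and $\eta_D=1$. Together with the symmetry noted
above, this gives~\eqref{eq:ir} and~\eqref{eq:gj}. For the complete graph, Theorem~\ref{thm:main} is a formula
for the Hurwitz numbers of every genus.

The identity is alone in its conjugacy class, so the conjecture of Li and Liu follows, with an explicit quotient.

\begin{cor}
\label{cor:liliu}
For every connected cograph $G$ on $[n]$,
$$
    N_G(\id)=\frac{(2n-2)!}{n!}\sum_{\substack{D\in\Dset(G)\\ g(D)=0}}\binom{n}{\nu_1(D),\nu_2(D),\ldots},
$$
where $\nu_1(D),\nu_2(D),\ldots$ are the cycle lengths of $\sigma_D$.
\end{cor}

Three further results describe the limits of Theorem~\ref{thm:main}. First, one might hope that $N_G(\pi)$
itself, and not only its mean, is always a multiple of~\eqref{eq:ir}. This is false (see
Example~\ref{exmp:paw}), but it holds for every automorphism of $G$.

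\begin{thm}
\label{thm:aut}
Let $\pi$ be an automorphism of a connected cograph $G$. Then $F_G(\pi)$ is the product of the
series~\eqref{eq:gj} and a Laurent polynomial in $e^t$ with integer coefficients. In particular, $N_G(\pi)$ is an
integer multiple of the number~\eqref{eq:ir}.
\end{thm}

Second, let $E_G(\pi)$ be the generating series of all $G$-factorizations of $\pi$, transitive or not. It is an
entire function of $t$. For a cograph, the factor $\vs_\pi$ also appears in $\overline{E}_G(\pi)$, and the zeros
that it forces occur for no other graph.

\begin{thm}
\label{thm:converse}
A graph $G$ on $[n]$ is a cograph if and only if, for every $\pi\in\Sym{n}$, the function $\overline{E}_G(\pi)$
vanishes whenever $e^t$ is a root of unity whose order $d\geq2$ divides a cycle length of $\pi$.
\end{thm}

Third, we determine when the bar in the first formula of Theorem~\ref{thm:main} can be removed.

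\begin{thm}
\label{thm:central}
Let $G$ be any connected graph on $[n]$. Then $F_G(\pi)$ depends only on the cycle type of $\pi$ if and only if
$G$ is a star, a complete graph, or the $4$-cycle.
\end{thm}

The proof of Theorem~\ref{thm:main} has two steps. In Section~\ref{sec:braids} we show that the $G$-factorizations
are counted by the Hecke algebra characters of a single positive braid, whose crossings are the arcs of $G$. In
Section~\ref{sec:counting} we expand this braid over admissible sets and extract the transitive part.
Section~\ref{sec:roots} takes a different approach, through roots of unity, to prove Theorems~\ref{thm:aut}
and~\ref{thm:converse}. Theorem~\ref{thm:central} is proved in Section~\ref{sec:central}, and
Section~\ref{sec:final} lists what remains open.

\section{Encoding Cographs as Braids}
\label{sec:braids}

\emph{In this section and the next, every cograph comes with a construction and a labelling as in the
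introduction.}

We use the $4$-cycle as a running example, since it is the smallest cograph that is not quasi-threshold.

\begin{exmp}
\label{exmp:c4}
Let $G$ be the join of the edgeless graphs on $\{1,2\}$ and $\{3,4\}$. Writing $ab$ for $a\to b$, we have
$$
    \Arc(G)=(32,\,31,\,42,\,41,\,14,\,24,\,13,\,23).
$$
The tour of $D=\{32,42,14,23\}$ consists of passes that visit the vertices $(1,4)$, $(4,2,3)$, $(3,2,4,1)$ and
$(2,3,2)$. So $D$ is admissible, with $\sigma_D=(1\,4\,3)(2)$ and $g(D)=0$. The other members of $\Dset(G)$ are
$$
    \{42,14,23\},\quad\{42,14,13\},\quad\{32,14,13\},\quad\{32,24,13\}
$$
of genus $0$, and $\{32,42,14,13,23\}$ of genus $1$. Each of these has a $4$-cycle as its product. The first sum
in Theorem~\ref{thm:main} is therefore $4+f+\vs^2$, where $f$ is the number of fixed points of $\pi$. For
instance, $N_G(\id)=30\cdot8=240$. \qed
\end{exmp}

We begin with some notation that applies to an arbitrary graph $G$ on $[n]$. Let $X_G\in\mathbb{Q}\Sym{n}$ be the
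sum of the edges of $G$. Then $e^{tX_G}=\sum_\pi E_G(\pi)\pi$, and we set $Y_G=\sum_\pi F_G(\pi)\pi$. Sorting
factorizations by the connected components that their factors form gives
\begin{equation}
\label{eq:components}
    e^{tX_G}=\sum_{P}\prod_{B\in P}Y_{G[B]},
\end{equation}
where $P$ runs over the set partitions of $[n]$ and $G[B]$ is the subgraph induced on $B$. Let $G_P$ be the
disjoint union of the graphs $G[B]$ for $B\in P$. By M\"obius inversion in the partition lattice,
\begin{equation}
\label{eq:mobius}
    Y_G=\sum_P(-1)^{|P|-1}(|P|-1)!\;e^{tX_{G_P}} .
\end{equation}

We follow~\cite{macdonald} for symmetric functions, and take their coefficients to be meromorphic functions of
$t$. A permutation used as a subscript stands for its cycle type. Define a linear map $\ch$ on the group algebra
by $\ch(\pi)=p_\pi$. By the formula of Frobenius, $\ch(x)=\sum_{\lambda\vdash n}\chi^\lambda(x)s_\lambda$. Put
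$Z_G=\ch(e^{tX_G})$. In terms of the Hall inner product,
\begin{equation}
\label{eq:means}
    n!\,\overline{E}_G(\pi)=\langle Z_G,p_\pi\rangle,\qquad
    n!\,\overline{F}_G(\pi)=\langle \ch(Y_G),p_\pi\rangle .
\end{equation}

The central element $X_{K_n}$ acts in the irreducible representation $\lambda$ as the sum $c(\lambda)$ of the
contents of the cells of $\lambda$. Define operators by $Ws_\lambda=c(\lambda)s_\lambda$ and
$\nabla=\nabla_t=e^{tW}$, so that $\ch(X_{K_n}x)=W\ch(x)$. If $G_1$ and $G_2$ have $a$ and $b$ vertices, then
$$
    X_{G_1\vee G_2}=X_{K_{a+b}}+(X_{G_1}-X_{K_a})+(X_{G_2}-X_{K_b}),
$$
where $K_a$ and $K_b$ are taken on the vertices of $G_1$ and $G_2$. The five elements on the right commute.
(Decompositions of this kind are used in~\cite{cesi,aae} to study the spectrum of $X_G$.) Hence
\begin{equation}
\label{eq:recursion}
    Z_{G_1\sqcup G_2}=Z_{G_1}Z_{G_2},\qquad
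    Z_{G_1\vee G_2}=\nabla\bigl(\nabla^{-1}Z_{G_1}\cdot\nabla^{-1}Z_{G_2}\bigr).
\end{equation}

Our aim is to solve this recursion in the Hecke algebra. Set $v=e^{t/2}$. Let $H_n$ be the algebra over
$\mathbb{Q}(v)$ generated by $T_1,\ldots,T_{n-1}$, subject to the braid relations and
\begin{equation}
\label{eq:skein}
    T_i=T_i^{-1}+\vs .
\end{equation}
It has a basis $\{T_y:y\in\Sym{n}\}$ in which $T_{(i\;i+1)}=T_i$, and $T_xT_y=T_{xy}$ whenever the inversion
numbers satisfy $\inv(xy)=\inv(x)+\inv(y)$. We embed $H_a\otimes H_b$ in $H_{a+b}$ in the usual way. Let
$\Delta_n$ be the basis element of the permutation that reverses $[n]$.

Let $\chi_v^\lambda$ be the irreducible character of $H_n$ that deforms $\chi^\lambda$, and put
$\ch_v(h)=\sum_\lambda\chi_v^\lambda(h)s_\lambda$. This is invariant under conjugation. We need three standard
facts.
\begin{enumerate}
\item[(H1)] For $h_1\in H_a$ and $h_2\in H_b$, we have $\ch_v(h_1\otimes h_2)=\ch_v(h_1)\ch_v(h_2)$.
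\item[(H2)] In $H_k$, we have $\ch_v(T_{k-1}\cdots T_2T_1)=A_k$, where $\vs A_k$ is the image of the complete
symmetric function $h_k$ under the substitution $p_j\mapsto\vs_jp_j$.
\item[(H3)] The full twist $\Delta_n^2$ is central, and it acts in the representation $\lambda$ as
$v^{2c(\lambda)}$. Thus $\ch_v(\Delta_n^2h)=\nabla\ch_v(h)$.
\end{enumerate}
The first two come from Ram's Frobenius formula~\cite{ram}, in which $\ch_v$ is realized as a weighted trace on
tensor space. (His parameter is $v^2$ and his generators are $vT_i$.) For the third,
see~\cite[Section 9.2]{gp}. We write $A_\nu=A_{\nu_1}A_{\nu_2}\cdots$ for a partition $\nu$.

Now associate with each cograph $G$ a word $\beta_G$ in the letters $T_i$. A single vertex has the empty word,
and
$$
    \beta_{G_1\sqcup G_2}=\beta_{G_1}\otimes\beta_{G_2},\qquad
    \beta_{G_1\vee G_2}=(\beta_{G_1}\otimes\beta_{G_2})\,R\,R^* .
$$
Here $\beta_{G_1}\otimes\beta_{G_2}$ is $\beta_{G_1}$ followed by $\beta_{G_2}$ with its indices increased by
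$a$, while
$$
    R=(T_aT_{a-1}\cdots T_1)(T_{a+1}T_a\cdots T_2)\cdots(T_{a+b-1}T_{a+b-2}\cdots T_b)
$$
and $R^*$ is $R$ written backwards. In Example~\ref{exmp:c4} we get $\beta_G=T_2T_1T_3T_2T_2T_3T_1T_2$.

To relate such a word to arcs, start with the row $1,2,\ldots,n$ and read the word from left to right. At a
letter $T_i$, record the arc from the entry in position $i+1$ to the entry in position $i$, and then exchange
these two entries.

\begin{lem}
\label{lem:braid}
Let $G$ be a cograph on $[n]$.
\begin{enumerate}
\item The arcs recorded by $\beta_G$ form the list $\Arc(G)$, and the final row is $1,2,\ldots,n$.
\item We have $Z_G=\ch_v(\beta_G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts hold for a single vertex, and we use induction on the construction of $G$. The word $R$ moves each of
$j=a+1,\ldots,a+b$ in turn to the left past $a,a-1,\ldots,1$, recording the arcs $j\to i$ in the required order.
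The word $R^*$ undoes these exchanges in the opposite order, and so records the reversed arcs. This gives~(1).

For (2), it suffices to show that $\ch_v(\beta_G)$ satisfies~\eqref{eq:recursion}. For a disjoint union this
is~(H1). For a join, put $\Delta'=\Delta_a\otimes\Delta_b$. We can reverse a row by reversing its first $a$
entries, reversing its last $b$ entries, and then exchanging the two blocks. Each pair of entries is exchanged
once, so $\Delta_n=\Delta'R$. Writing reduced words backwards gives $\Delta_n=R^*\Delta'$. Since $\Delta_n^2$ is
central, it follows that $RR^*=\Delta_n^2(\Delta')^{-2}$. Therefore
$$
    \beta_{G_1\vee G_2}=\Delta_n^2\,\bigl(\beta_{G_1}\Delta_a^{-2}\otimes\beta_{G_2}\Delta_b^{-2}\bigr),
$$
and (H1) and (H3) give the second equation of~\eqref{eq:recursion}.
\end{proof}

\section{Counting Cograph Factorizations}
\label{sec:counting}

We now expand $\beta_G$ by means of~\eqref{eq:skein}. The method is the resolution of a closed braid into
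descending diagrams, and our admissible sets are a version of the admissible circuit partitions that
Jaeger~\cite{jaeger} used for the HOMFLY polynomial (see also~\cite{ldh}). We give algebraic proofs, because we
must keep track of the whole cycle type of $\sigma_D$.

By Lemma~\ref{lem:braid} we may identify the letters of $\beta_G$ with the arcs of $G$. Fix a set $D$ of arcs. We
say that a pass \emph{meets} an arc, whether in $D$ or not, if the token is on one of its ends when the arc is
read. At each point of the list, the tokens of the $n$ passes occupy distinct vertices. So every arc is met by
exactly two passes of the tour, one at its tail and one at its head, and $D$ is admissible precisely when every
arc of $D$ is first met at its tail.

For admissible $D$, form $\beta_D$ from $\beta_G$ by erasing the letters in $D$ and inverting each remaining
letter that is first met at its tail.

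\begin{exmp}
Let $D=\{32,42,14,23\}$, as in Example~\ref{exmp:c4}. The arcs $31$, $41$ and $24$ are first met at their heads,
and $13$ is first met at its tail. So $\beta_D=T_1T_2T_3T_1^{-1}$. \qed
\end{exmp}

\begin{lem}
\label{lem:expand}
In $H_n$ we have $\beta_G=\sum_D\vs^{|D|}\beta_D$, where $D$ runs over all admissible sets.
\end{lem}

\begin{proof}
Carry out the tour without choosing $D$ in advance, deciding whether an arc belongs to $D$ at the moment when it
is first met. If it is met at its head, exclude it from $D$ and leave its letter unchanged. If it is met at its
tail, replace its letter $T_i$ by $T_i^{-1}+\vs$ and continue with the two terms separately. Exclude the arc from
$D$ in the first term and include it in the second.

The tour up to any moment depends only on the decisions already made, and by its end every arc has been met. We
therefore obtain a finite decision tree whose leaves are the admissible sets, each occurring once. Every branching
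is an identity in $H_n$, and the term at the leaf $D$ is $\vs^{|D|}\beta_D$.
\end{proof}

The next lemma evaluates each term. It is here that we use the rule of beginning each cycle at its least vertex.

\begin{lem}
\label{lem:coxeter}
If $D$ is admissible, then $\ch_v(\beta_D)=A_{\sigma_D}$.
\end{lem}

\begin{proof}
Number the passes $1,\ldots,n$ in the order of the tour. After $k$ arcs have been read, let $x_k(i)$ be the entry
in position $i$ of the row, and let $u_k(a)$ be the number of the pass whose token is on the vertex $a$. Put
$y_k=u_kx_k\in\Sym{n}$.

Suppose the $k$th letter is $T_i$, so that its arc has head $x_{k-1}(i)$ and tail $x_{k-1}(i+1)$. If this arc is
in $D$, then its two ends exchange both their positions and their tokens, and $y_k=y_{k-1}$. Otherwise
$y_k=y_{k-1}\cdot(i\;\,i+1)$. In that case the arc is first met at its head if and only if
$y_{k-1}(i)<y_{k-1}(i+1)$, that is, if and only if $\inv(y_k)>\inv(y_{k-1})$. Thus $T_{y_k}=T_{y_{k-1}}T_i$ if the
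arc is first met at its head, and $T_{y_k}=T_{y_{k-1}}T_i^{-1}$ if it is first met at its tail. Writing $y$ and
$y'$ for the first and last of the $y_k$, we conclude that
$$
    T_y\,\beta_D=T_{y'} .
$$

The first and last rows are both $1,\ldots,n$. So $y(j)$ is the number of the pass that starts at $j$, and $y'(j)$
is the number of the pass that finishes there. The passes from one cycle of $\sigma_D$ are numbered by an interval
$[a,b]$. Pass $j-1$ finishes where pass $j$ starts for $a<j\leq b$, and pass $b$ finishes where pass $a$ starts.
Hence $y'=\gamma y$, where on each such interval $\gamma(a)=b$ and $\gamma(j)=j-1$ for $a<j\leq b$.

The pairs whose order is reversed by $\gamma$ are the pairs $\{a,j\}$ with $a<j\leq b$. Since pass $a$ starts at
the least vertex of its cycle, $a$ stands to the left of each such $j$ in the sequence $y(1),\ldots,y(n)$. So
$\inv(\gamma y)=\inv(\gamma)+\inv(y)$, and therefore $\beta_D=T_y^{-1}T_\gamma T_y$. Finally, $T_\gamma$ is the
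product of the elements $T_{b-1}\cdots T_{a+1}T_a$ over all the intervals. The result follows from (H1) and~(H2).
\end{proof}

Combining Lemmas~\ref{lem:braid}, \ref{lem:expand} and~\ref{lem:coxeter}, we have for every cograph $G$ that
\begin{equation}
\label{eq:all}
    Z_G=\sum_{D\text{ admissible}}\vs^{|D|}A_{\sigma_D}.
\end{equation}
It remains to impose transitivity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any cograph $G$, set $C_G=\sum_{D\in\Dset(G)}\vs^{|D|}A_{\sigma_D}$. We first show that $C_G=\ch(Y_G)$.

An induced subgraph $G[B]$ inherits a construction and an ordering of its vertices from $G$, and $\Arc(G[B])$ is
the sublist of $\Arc(G)$ formed by the arcs inside $B$. Suppose the connected components of a set $D$ of arcs are
the blocks of $P$. For $B\in P$, the passes of the tour of $D$ that start in $B$, taken in order, form the tour in
$G[B]$ of the part of $D$ inside $B$. So $D$ is admissible if and only if each of its components is. The weight
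$\vs^{|D|}A_{\sigma_D}$ is multiplicative over components, and so~\eqref{eq:all} and~\eqref{eq:components} give
$$
    \sum_P\prod_{B\in P}C_{G[B]}=Z_G=\sum_P\prod_{B\in P}\ch(Y_{G[B]}).
$$
By induction on $n$, the terms with $|P|\geq2$ agree. Hence $C_G=\ch(Y_G)$.

Now let $D\in\Dset(G)$, and suppose $\sigma_D$ has $k$ cycles, so that $|D|=n+k-2+2g(D)$. The inner product
$\langle h_\nu,p_\pi\rangle$ is the coefficient of $x_1^{\nu_1}x_2^{\nu_2}\cdots$ in $p_\pi$, which is
$\eta_D(\pi)$ when $\nu$ is the cycle type of $\sigma_D$. By the definition of $A_\nu$,
\begin{equation}
\label{eq:pairing}
    \langle A_{\sigma_D},p_\pi\rangle=\vs^{-k}\,\vs_\pi\,\eta_D(\pi).
\end{equation}
The first formula of the theorem now follows from~\eqref{eq:means}. Since $\vs_j=jt+O(t^3)$, the second is the
coefficient of $t^{n+m-2}/(n+m-2)!$ in the first.
\end{proof}

\section{An Approach Through Roots of Unity}
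\label{sec:roots}

The factor $\vs^{\,n-2}\vs_\pi$ can also be found by locating the zeros of our series. This gives no formula for
the quotient, but it applies to some individual permutations and it leads to a converse. For factorizations into
arbitrary reflections, the zero at $e^t=1$ was used in this way by Douvropoulos, Lewis and Morales~\cite{dlm}.
Zeros at other roots of unity were found for regular elements by Douvropoulos~\cite{douv}, who also made use of
the full twist.

For a partition $\nu$, let $m_d(\nu)$ be the number of its parts that are divisible by $d$. If $e^{t_0}$ is a root
of unity of order $d\geq1$, then $\vs_\nu=\prod_j\vs_{\nu_j}$ vanishes at $t_0$ to order exactly $m_d(\nu)$, and
$\vs_\nu$ has no other zeros.

\begin{lem}
\label{lem:nabla}
Let $e^{t_0}$ be a root of unity of order $d\geq1$. The coefficient of $p_\rho$ in $\nabla p_\nu$ vanishes at
$t=t_0$ to order at least $|m_d(\rho)-m_d(\nu)|$.
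\end{lem}

\begin{proof}
Let $k$ be a multiple of $d$. By the Murnaghan--Nakayama rule, multiplication by $p_k$ acts on Schur functions by
adding border strips of size $k$, with signs, and its adjoint $k\,\partial/\partial p_k$ acts by removing them.
The contents of such a strip are $k$ consecutive integers, so their sum is congruent to $\binom k2$ modulo $d$.
Conjugation by $\nabla_{t_0}$ therefore multiplies these two operators by reciprocal constants. It follows that
$\nabla_{t_0}$ commutes with $\sum_{d\mid k}p_k\,\partial/\partial p_k$, and so preserves the grading by $m_d$.

On the other hand, multiplying a permutation by a transposition either joins two cycles or cuts one in two. So $W$
changes $m_d$ by at most $1$. The lemma follows from the expansion
$\nabla_t=\sum_{j\geq0}(t-t_0)^jW^j\nabla_{t_0}/j!$.
\end{proof}

Let $\Mset$ be the ring of polynomials in $p_1/\vs_1,p_2/\vs_2,\ldots$ whose coefficients are entire functions of
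$t$. Lemma~\ref{lem:nabla} shows that $\nabla\Mset\subseteq\Mset$. Clearly $\Mset$ is also closed under the
substitution $t\mapsto-t$, and under the substitution $\psi_k$ that sends $t$ to $kt$ and each $p_j$ to $p_{kj}$.

Put $Z_{G,\pi}=\ch(\pi^{-1}e^{tX_G})$. If $G^c$ is the complement of $G$, then $X_G=X_{K_n}-X_{G^c}$, and so
\begin{equation}
\label{eq:complement}
    Z_{G,\pi}(t)=\nabla_t\,Z_{G^c,\pi}(-t).
\end{equation}

\begin{lem}
\label{lem:aut}
If $\pi$ is an automorphism of a cograph $G$, then $Z_{G,\pi}/\vs_\pi\in\Mset$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ the quotient is $p_1/\vs_1$. For $n\geq2$, one of the cographs $G$ and $G^c$ is
disconnected, and by~\eqref{eq:complement} we may assume that it is $G$. Now $\pi$ permutes the components of $G$.
If there is more than one orbit of components, then $Z_{G,\pi}$ and $\vs_\pi$ both factor over the orbits, and
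induction applies.

Otherwise, put $\rho=\pi^{-1}$ and write the components as $H,\rho H,\ldots,\rho^{k-1}H$, where $k\geq2$. Then
$e^{tX_G}=\prod_{j=0}^{k-1}\rho^je^{tX_H}\rho^{-j}$. Let $\sigma_0,\ldots,\sigma_{k-1}$ be permutations of the
vertices of $H$. The permutation $\rho\prod_j\rho^j\sigma_j\rho^{-j}$ sends $\rho^j(a)$ to
$\rho^{j+1}\sigma_j(a)$ for each vertex $a$ of $H$. Its cycle lengths are therefore $k$ times those of
$\rho^k\sigma_{k-1}\cdots\sigma_0$ on $H$. Hence $Z_{G,\pi}=\psi_kZ_{H,\pi'}$, where $\pi'$ is the restriction of
$\pi^k$ to $H$. Also $\vs_\pi=\psi_k\vs_{\pi'}$, so induction applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
We may assume $n\geq2$. Put $q=e^t$, and first let $G$ be any cograph with automorphism $\pi$. The coefficient of
$p_1^n$ in $Z_{G,\pi}$ is $E_G(\pi)$. By Lemma~\ref{lem:aut}, the function $\vs^nE_G(\pi)/\vs_\pi$ is entire.

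Left multiplication by $X_G$ on $\mathbb{Q}\Sym{n}$ is symmetric. Its eigenvalues are integers, by induction using
the commuting decomposition of Section~\ref{sec:braids}. Since $\pi$ commutes with $X_G$, it preserves each
eigenspace $V_\theta$, and
$$
    n!\,E_G(\pi)=\sum_{\theta\in\mathbb{Z}}q^\theta\tr\bigl(\pi^{-1}\,|\,V_\theta\bigr).
$$
Each trace is both rational and a sum of roots of unity, so $n!\,E_G(\pi)\in\mathbb{Z}[q,q^{-1}]$.

A partition $P$ contributes to the coefficient of $\pi$ in~\eqref{eq:mobius} only if $\pi$ preserves each of its
blocks, and then $\pi$ is an automorphism of the cograph $G_P$. So both conclusions above also hold with $F_G(\pi)$
in place of $E_G(\pi)$. Thus $n!\,F_G(\pi)$ lies in $\mathbb{Z}[q,q^{-1}]$ and vanishes to order at least
$m_d(\pi)$ at each root of unity of order $d\geq2$. It vanishes to order at least $n+m-2$ at $q=1$, since no
transitive factorization is shorter than this. It is therefore divisible in $\mathbb{Z}[q,q^{-1}]$ by the monic
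polynomial
$$
    (q-1)^{n-2}\prod_{i=1}^m(q^{\ell_i}-1)=q^{n-1}\,\vs^{\,n-2}\,\vs_\pi .
$$
Evaluating the quotient at $q=1$ gives the assertion about $N_G(\pi)$.
\end{proof}

The hypothesis on $\pi$ cannot be dropped.

\begin{exmp}
\label{exmp:paw}
Let $G$ be the star on $[4]$ with centre $4$, together with the edge $\tau=(1\,2)$, and let $\pi=(1\,2\,3)(4)$.
Every $G$-factorization of $\pi$ is transitive. We have $X_G=J+\tau$, where $J=(1\,4)+(2\,4)+(3\,4)$ commutes with
$\tau$. So $N_G(\pi)$ is the coefficient of $\pi$ in $J^4+4\tau J^3+6J^2+4\tau J+1$. Only the first two terms
contribute, and by~\eqref{eq:ir} they give $3+4\cdot2=11$. This is not a multiple of the star count $3$. \qed
\end{exmp}

The hypothesis on $G$ is needed as well. The path on four vertices has $N_G(\id)=42$ (see~\cite{shapiro}), against
a star count of $30$. So the divisibility in Corollary~\ref{cor:liliu} extends to no larger class of graphs that
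is closed under taking induced subgraphs. Theorem~\ref{thm:converse}, which we now prove, concerns one graph at a
time.

Let $U$ be the space of vectors in $\mathbb{R}^n$ with sum zero. Let $L_G=\sum_\tau(1-\tau)$, summed over the edges
of $G$, be the Laplacian acting on $U$. It is positive semidefinite, and it is singular exactly when $G$ is
disconnected. We write $\|G\|$ for the number of edges of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By~\eqref{eq:means}, the condition in the theorem is equivalent to the following one.
\begin{itemize}
\item[($*$)] If $e^{t_0}$ has finite order $d\geq2$, then $Z_G(t_0)$ involves none of $p_d,p_{2d},\ldots$.
\end{itemize}
At such a point $\vs\neq0$ and $\vs_d=\vs_{2d}=\cdots=0$, so no $A_k$ involves these variables. Thus every cograph
satisfies ($*$), by~\eqref{eq:all}.

Conversely, let $G$ satisfy ($*$). Then so does $G^c$, by~\eqref{eq:complement} and Lemma~\ref{lem:nabla}. So does
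each component $H$ of $G$. Indeed, $Z_G(t_0)$ is the product of the polynomials $Z_H(t_0)$, and none of these is
zero, because the trivial representation contributes the Schur coefficient $e^{t_0\|H\|}$. By induction, it is
therefore enough to show that $G$ or $G^c$ is disconnected when $n\geq2$.

We use a formula of Burman and Zvonkine~\cite{bz}, whose proof is short. The only irreducible characters that do
not vanish on an $n$-cycle are those of the exterior powers $\bigwedge^kU$, which take the value $(-1)^k$. For a
transposition $\tau$, the map $1-\tau$ has rank one on $U$. So its action on $\bigwedge^kU$ is the extension of its
action on $U$ as a derivation, and the same is then true of $\|G\|-X_G$. Hence
$$
    \langle Z_G,p_n\rangle=e^{t\|G\|}\det\bigl(1-e^{-tL_G}\bigr).
$$
Let $\omega$ generate the group of periods of the exponential function. By ($*$), the determinant vanishes at
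$t=\omega/n$, so $L_G$ has an eigenvalue in $n\mathbb{Z}$. Since $L_G+L_{G^c}=n$ and both terms are positive
semidefinite, this eigenvalue is $0$ or $n$. Thus $L_G$ or $L_{G^c}$ is singular, as required.
\end{proof}

\section{Characterizing the Symmetric Cases}
\label{sec:central}

\emph{In this section $G$ is an arbitrary connected graph on $[n]$.}

The series $F_G(\pi)$ depends only on the cycle type of $\pi$ exactly when $Y_G$ is central. This is clear for
complete graphs, and for stars it is part of~\eqref{eq:gj}. We first treat the one further example.

\begin{lem}
\label{lem:c4}
If $G$ is the $4$-cycle, then $Y_G$ is central.
\end{lem}

\begin{proof}
Let $x=(1\,2)+(3\,4)$, $y=(1\,3)+(2\,4)$ and $z=(1\,4)+(2\,3)$, with $X_G=y+z$. Every three vertices of $G$ induce
a star. So by~\eqref{eq:gj}, the partitions with a block of size $3$ together contribute a central element
to~\eqref{eq:components}. The partitions with all blocks of size at most $2$ contribute $e^{ty}+e^{tz}-1$. Since
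$e^{tx}+e^{ty}+e^{tz}$ is central, $Y_G$ differs by a central element from
$$
    e^{t(y+z)}+e^{tx}=e^{t(X_{K_4}-x)}+e^{tx}.
$$
In the representations $\lambda=(3,1)$, $(2,2)$ and $(2,1,1)$, the sets of eigenvalues of $x$ are $\{0,2\}$,
$\{-2,2\}$ and $\{-2,0\}$. In each case the two eigenvalues sum to $c(\lambda)$, so the displayed element acts as a
scalar. The other irreducible representations have dimension one.
\end{proof}

Thus the formula of Example~\ref{exmp:c4} holds for each permutation individually.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Suppose that $Y_G$ is central and $G$ is not complete, so that $n\geq3$. We must show that $G$ is a star or the
$4$-cycle. Let $\kappa(P)$ be the number of edges of $G$ that join different blocks of $P$. By~\eqref{eq:mobius},
the element $e^{-t\|G\|}Y_G$ acts on $U$ as
$$
    \sum_P(-1)^{|P|-1}(|P|-1)!\;e^{-t(\kappa(P)+L_{G_P})}=\sum_\theta e^{-t\theta}M_\theta ,
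$$
where the operators $M_\theta$ do not depend on $t$. By Schur's lemma, each $M_\theta$ is a scalar.

Let $\alpha>0$ be the least eigenvalue of $L_G$, and let $\Pi$ be the orthogonal projection onto its eigenspace.
The Laplacian of a graph is scalar on $U$ only if the graph is complete or edgeless, so $\Pi$ is not a scalar. Let
$\delta$ be the least number of edges in a cut of $G$. Fiedler~\cite{fiedler} proved that $\alpha\leq\delta$ for
every graph that is not complete. Also $\kappa(P)\geq|P|\delta/2$ whenever $|P|\geq2$. If $\alpha<\delta$, we would
get $M_\alpha=\Pi$, which is impossible. Hence $\alpha=\delta$.

The bound on $\kappa(P)$ also shows that both sides of a minimum cut $P=\{S,[n]\setminus S\}$ induce connected
subgraphs. The kernel of $L_{G_P}$ is then spanned by the projection $u_S$ to $U$ of the indicator vector of $S$.
Let $\Pi_S$ be the orthogonal projection onto this line. We find that
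$$
    M_\alpha=\Pi-\Sigma,\qquad\text{where }\Sigma=\sum\Pi_S
$$
and the sum is over the minimum cuts. So $\Sigma$ has exactly two eigenspaces, namely those of $\Pi$.

Take a minimum cut with $s=|S|\leq n/2$. The Rayleigh quotient of $L_G$ at $u_S$ is $n\delta/(s(n-s))$, and it is
at least $\alpha=\delta$. Thus either $s=1$, or $s=2$ and $n=4$. In the second case equality holds, so $u_S$ is an
eigenvector of $L_G$. This says that every vertex has $\delta/2$ neighbours across the cut. Each side of the cut is
an edge and $G\neq K_4$, so $G$ is the $4$-cycle.

We may now assume that every minimum cut separates a single vertex from the rest. Let $Q$ be the set of these
vertices, and let $k=|Q|\geq1$. For $u\in U$ we have $\Pi_{\{a\}}u=\frac{n}{n-1}u(a)\,u_{\{a\}}$. So $\Sigma$ is a
scalar if $k=n$. If $k<n$, it has the eigenvalues
$$
    \frac{n}{n-1},\qquad\frac{n-k}{n-1},\qquad0
$$
on the vectors supported in $Q$, the multiples of $u_Q$, and the vectors supported outside $Q$, respectively. These
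spaces have dimensions $k-1$, $1$ and $n-k-1$. Hence $k=1$ or $k=n-1$. In either case there is a vertex $w$ such
that the eigenspaces of $\Pi$ are the line through $u_{\{w\}}$ and its orthogonal complement.

It follows that $u_{\{w\}}$ is an eigenvector of $L_G$. Comparing its entries at the other vertices shows that $w$
is adjacent to all of them, and that the eigenvalue is $n$. Since $\alpha=\delta<n$, the image of $\Pi$ is the
orthogonal complement, which consists of the vectors of $U$ that vanish at $w$. On this space $L_G=1+L_{G-w}$.
Therefore $L_{G-w}$ is a scalar, and $G-w$ is complete or edgeless. As $G$ is not complete, it is a star.
\end{proof}

\section{Further Questions}
\label{sec:final}

Theorem~\ref{thm:main} shows that the ratio of $\overline{N}_G(\pi)$ to the star count is the number of points
fixed by $\pi$ in an explicit $\Sym{n}$-set. For the complete graph, Hurwitz's formula makes this ratio
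$n!\,n^{m-3}\prod_i\ell_i^{\ell_i}/\ell_i!$. Our proof passes through characters, and a bijective proof would be of
interest even in this case.

We have not found a comparable formula for $N_G(\pi)$ at an arbitrary individual permutation.
Example~\ref{exmp:paw} shows that it could not take the form of~\eqref{eq:ir} times an integer. For an automorphism
$\pi$ it does take that form, and we ask what the integer counts.

Finally, Theorems~\ref{thm:converse} and~\ref{thm:central} use factorizations of every length. We do not know
whether a connected graph must be a cograph if $\overline{N}_G(\pi)$ is a multiple of~\eqref{eq:ir} for all $\pi$.
Nor do we know whether Theorem~\ref{thm:central} remains true with $N_G$ in place of $F_G$. The first question is
close in spirit to the conjecture of Abdollahi, Arezoomand and Ebrahimi~\cite{aae} on the graphs for which $X_G$
has integer eigenvalues.

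\end{document}
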